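\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\ka{\varkappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\widetilde\Omega}
\newcommand\wt{\widetilde}
\newcommand\pd{\partial}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\D{\mathfrak D}
\newcommand\LL{\mathfrak L}
\newcommand\F{\mathcal F}
\newcommand\Eu{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
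\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[A maximum principle on the Thoma cone]{A maximum principle on the Thoma
cone:\\ an elementary construction\\ of the Borodin--Olshanski dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borodin and Olshanski proved that the infinite-dimensional Laguerre operator
with parameters $z,z'$ generates a Feller process on the Thoma cone, whose only
stationary distribution is the z-measure. They built the process from a
consistent family of Markov chains on Young diagrams.

We give a short proof by calculus. Four elementary perturbations of a point of
the cone show that the operator obeys the maximum principle, and the associated
heat equation is solved by a closed formula. No Markov chains, Schur functions
or boundary theory are involved. We then recover the determinantal structure of
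the equilibrium process from the same lattice result that Borodin and Olshanski
used for this purpose.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

We begin with the definitions and with the two theorems of Borodin and
Olshanski \cite{BO13} that are proved anew here. After that we explain the idea
of the proof and its relation to earlier work.

\subsection{Preliminaries: the Thoma cone}

The {\it Thoma cone\/} $\Om$ consists of the triples $\om=(\al,\be,\de)$ such
that
$$
\al_1\ge\al_2\ge\dots\ge0,\qquad \be_1\ge\be_2\ge\dots\ge0,\qquad
\ga:=\de-\sum_i(\al_i+\be_i)\ge0.
$$
It carries the product topology. Put $|\om|:=\de$. The sets $\{|\om|\le R\}$
are compact, so $\Om$ is locally compact, and $\om\to\infty$ means
$|\om|\to\infty$. We write $C_0(\Om)$ for the space of real continuous
functions vanishing at infinity, with the supremum norm.

The nonzero numbers among the $\al_i$ and $-\be_i$, counted with multiplicity,
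will be called the {\it particles\/} of $\om$. To specify $\om$, one may choose
freely a number $\ga\ge0$ and an absolutely summable multiset of particles in
$\R^*:=\R\setminus\{0\}$.

Let $\Sym=\R[e_1,e_2,\dots]=\R[p_1,p_2,\dots]$ be the algebra of symmetric
functions, graded by $\deg e_n=\deg p_n=n$. With $e_0=1$, the two systems of
generators are related by
\begin{equation}\label{eq1.A}
E(u):=\sum_{n\ge0}(-1)^ne_nu^n=\exp\Big(-\sum_{n\ge1}\frac{p_nu^n}n\Big).
\end{equation}
Elements of $\Sym$ become functions on $\Om$ through
\begin{equation}\label{eq1.B}
p_1(\om)=|\om|=\ga+\sum_x|x|,\qquad p_n(\om)=\sum_x\sgn(x)\,x^n\quad(n\ge2),
\end{equation}
where $x$ runs over the particles of $\om$.

\subsection{The Laguerre operator and the z-measure}

We fix two complex numbers $z,z'$ subject to the following condition, and omit
them from the notation.

\begin{condition}\label{cond1.A}
$(z+k)(z'+k)>0$ for all $k\in\Z$.
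\end{condition}

In particular, $zz'>0$ and $z+z'\in\R$. The {\it Laguerre operator\/} of
Olshanski \cite{Ols12} is
\begin{equation}\label{eq1.C}
\D=\sum_{m,n\ge1}A_{mn}\frac{\pd^2}{\pd e_m\pd e_n}
+\sum_{n\ge1}\big(-ne_n+(z-n+1)(z'-n+1)e_{n-1}\big)\frac{\pd}{\pd e_n},
\end{equation}
where
$$
A_{mn}=\sum_{k=0}^{\min(m,n)-1}(m+n-1-2k)\,e_{m+n-1-k}\,e_k.
$$
It acts on {\it cylinder functions\/}, by which we mean smooth functions of
finitely many $e_n$ or, equivalently, of finitely many $p_n$. In particular, it
acts on $\Sym$ and on
$$
\F:=\operatorname{span}\{e^{-rp_1}F:\ r>0,\ F\in\Sym\}.
$$

The {\it Laguerre symmetric functions\/} $\LL_\la$ of \cite{Ols12} form a basis
of $\Sym$, indexed by Young diagrams, with $\LL_\varnothing=1$ and
$\D\LL_\la=-|\la|\LL_\la$. The {\it z-measure\/} $M$ is the unique probability
measure on $\Om$ for which they are square integrable and pairwise orthogonal
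\cite{Ols12}. From this definition we need only orthogonality to
$\LL_\varnothing$, which says that
\begin{equation}\label{eq1.D}
\Sym\subset L^1(M),\qquad \int\D F\,dM=0\quad\text{for all }F\in\Sym.
\end{equation}

\subsection{Main results}

A {\it Feller semigroup\/} is a strongly continuous semigroup on $C_0(\Om)$
given by a transition function that consists of probability measures. The main
theorem of \cite{BO13} is the following.

\begin{theorem}\label{thm1.A}
{\rm(i)} The operator $\D$ with domain $\F$ is dissipative in $C_0(\Om)$, and
its closure generates a Feller semigroup $T(t)$.

{\rm(ii)} The z-measure $M$ is stationary for the associated Markov process
$X$, and there is no other stationary distribution.
\end{theorem}

Our proof also gives a closed formula for $T(t)$ on $\F$, see \eqref{eq4.B}.
The companion result of \cite{BO13} concerns the process $\wt X$ obtained by
starting $X$ from $M$.

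\begin{theorem}\label{thm1.B}
For any $0\le t_1<\dots<t_n$, the particles of $\wt X(t_1),\dots,\wt X(t_n)$
form a determinantal point process on $\R^*\times\{t_1,\dots,t_n\}$. Its
correlation kernel, relative to Lebesgue measure on each copy of\/ $\R^*$, is
the extended Whittaker kernel $K(x,s;y,t)$.
\end{theorem}

Explicit series and contour integrals for $K$ are given in \cite[Theorems B,
9.2 and 9.4]{BO06}.

\subsection{Method of the maximum principle}

Consider first the one-dimensional Laguerre operator $xf''+(c-x)f'$ on
$[0,\infty)$. At an interior maximum of $f$ its value is $xf''(x)\le0$. At a
maximum located at $0$ its value is $cf'(0)$, where $f'(0)\le0$. Thus the sign
of $c$ matters only at the boundary.

The same thing happens on $\Om$. The gradient of a cylinder function $f$ at
$\om$ is encoded by a polynomial $g$ in one variable. If $\om$ is a maximum
point, then every particle is a root of $g$, and $g(0)\le0$. This removes
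almost all of the interaction between the particles. What remains of
$\D f(\om)$ is a sum of terms that are nonpositive by the second derivative
test, together with one boundary term
$$
g(0)\,(z-q)(z'-q).
$$
This term occurs only if there are finitely many particles, and $q$ is the
number of positive particles minus the number of negative ones. Condition
\ref{cond1.A} gives it the right sign.

Once the maximum principle is known, it is enough to solve $\dot u=\D u$ within
$\F$, and this comes down to three scalar differential equations. Apart from
calculus, the proof of Theorem \ref{thm1.A} uses the Stone--Weierstrass and
Riesz theorems and two textbook facts about contraction semigroups.

\subsection{Comments}

The proof in \cite{BO13} follows the method of intertwiners of \cite{BO12}. It
requires Feller chains on Young diagrams, the action of their generators on the
Meixner symmetric functions, and the identification of $\Om$ with the boundary
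of the Young bouquet \cite{BO-bouquet}, which rests on Thoma's theorem. The
earlier proof announced by Olshanski \cite{Ols-note} also obtains positivity
from jump processes. The related diffusions on the Thoma and Kingman simplices
were constructed as limits of Markov chains by Borodin--Olshanski \cite{BO09},
Olshanski \cite{Ols10} and Petrov \cite{Pet09}. Later work on transition
densities, Dirichlet forms and duality (Korotkikh \cite{Kor18}, \cite{Kor24};
Zhou--Zhou \cite{ZZ}) starts from the processes so constructed. We have not
found a direct verification of the maximum principle in the literature, and
Proposition \ref{prop3.A} is the main new point of this paper.

The other ingredients have precedents. Combining dissipativity with invariant
spaces of polynomials is a classical scheme, see Ethier--Kurtz \cite{EK81}.
Thoma measures and the simplex version of formula \eqref{eq2.A} appear in
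\cite{BO09} and \cite{Ols10}; see also \cite[(23)]{ZZ}. Identity \eqref{eq4.A}
expresses Kerov's $\mathfrak{sl}(2)$ relations, for which see Okounkov
\cite{Ok01} and Petrov \cite{Pet13}. Letting the exponent evolve by a Riccati
equation is the usual way to compute Laplace transforms of squared Bessel
processes.

For Theorem \ref{thm1.B} we rely, as \cite{BO13} does, on the lattice
correlation functions and their limit found in \cite{BO06}. We do not reprove
that result. The convergence of the lattice chains to $X$ is proved here
directly, by a computation in the manner of \cite{Ols10}. The last step, the
passage to correlation measures, follows \cite[Section 9]{BO13}.

\subsection{Organization of the paper}

Section \ref{sect2} rewrites $\D$ in the variables $p_n$. Section \ref{sect3}
establishes the maximum principle, and Section \ref{sect4} completes the proof
of Theorem \ref{thm1.A}. Theorem \ref{thm1.B} is deduced in Section
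\ref{sect5}. Section \ref{sect6} contains two remarks.

\section{Moment coordinates}\label{sect2}

\subsection{Thoma measures}

The {\it Thoma measure\/} $\nu=\nu_\om$ is the atomic measure on $\R$ that has
mass $\ga$ at $0$ and mass $m_x|x|$ at $x\ne0$, where $m_x$ is the number of
particles at $x$. It is supported by $[-|\om|,|\om|]$, and \eqref{eq1.B} reads
$$
p_n(\om)=\int x^{n-1}\nu(dx),\qquad n\ge1.
$$

\begin{proposition}\label{prop2.A}
$\F$ is a dense subspace of $C_0(\Om)$.
\end{proposition}

\begin{proof}
Since $\al_i,\be_i\le|\om|/i$, the series for $p_n$ with $n\ge2$ converges
locally uniformly, so all $p_n$ are continuous. Also $|p_n(\om)|\le|\om|^n$.
Hence $\F$ is a subalgebra of $C_0(\Om)$. The moments of the compactly
supported measure $\nu_\om$ determine it, and it determines $\om$. Therefore
the functions $e^{-p_1}>0$ and $e^{-p_1}p_n$ separate points, and the
Stone--Weierstrass theorem applies.
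\end{proof}

\subsection{The change of variables}

Put $P=P(u):=\sum_{n\ge1}p_nu^n$, and let $[u^k]$ denote the coefficient of
$u^k$ in a formal series.

\begin{proposition}\label{prop2.B}
One has
\begin{equation}\label{eq2.A}
\begin{aligned}
\D={}&\sum_{m,n\ge1}mn\,p_{m+n-1}\frac{\pd^2}{\pd p_m\pd p_n}\\
&+\sum_{n\ge1}n\Big([u^{n-1}](z+P)(z'+P)-p_n\Big)\frac{\pd}{\pd p_n}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Ga(F,G)=\sum A_{mn}\frac{\pd F}{\pd e_m}\frac{\pd G}{\pd e_n}$. By the
chain rule, the coefficients of $\D$ in the new variables are $\Ga(p_m,p_n)$
and $\D p_n$. Put $L(u)=\sum p_nu^n/n$ and $\theta=u\frac d{du}$, so that
$E=e^{-L}$ and $\theta E=-PE$.

Substituting $l=m+n-1-k$ in the definition of $A_{mn}$, we get
\begin{align*}
\Ga(E(u),E(v))
&=-uv\sum_{l>k\ge0}(-1)^{k+l}(l-k)\,e_le_k\,\frac{u^lv^k-u^kv^l}{u-v}\\
&=-uv\,\frac{(\theta E)(u)E(v)-E(u)(\theta E)(v)}{u-v}.
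\end{align*}
Division by $E(u)E(v)$ gives the second order coefficients:
$$
\Ga(L(u),L(v))=uv\,\frac{P(u)-P(v)}{u-v}=\sum_{m,n\ge1}p_{m+n-1}u^mv^n.
$$
In particular $\Ga(L(u),L(u))=u\,\theta P$, whence
$\D E=(-\D L+u\,\theta P)E$. On the other hand, \eqref{eq1.C} gives
$$
\D E=-\theta E-u(z-\theta)(z'-\theta)E
=\big(P-u(z+P)(z'+P)+u\,\theta P\big)E.
$$
Thus $\D L=u(z+P)(z'+P)-P$, which gives the first order coefficients.
\end{proof}

Let $f$ be a cylinder function and let $\om\in\Om$. Denote by $f_n$ and
$f_{mn}$ the first and second partial derivatives of $f$ in the variables
$p_1,p_2,\dots$, evaluated at $\om$. Define three polynomials $g,\ka,h$ by
\begin{equation}\label{eq2.B}
g(x)=\sum_n nf_nx^{n-1}=g(0)+x\ka(x),\qquad
h(x)=\sum_{m,n}mnf_{mn}x^{m+n-2}.
\end{equation}
Write $\ka[x,y]=\frac{\ka(x)-\ka(y)}{x-y}$, with $\ka[x,x]=\ka'(x)$.

\begin{corollary}\label{cor2.A}
In this notation,
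\begin{equation}\label{eq2.C}
\begin{aligned}
\D f(\om)={}&\int(h-g)\,d\nu+zz'g(0)+(z+z')\int\ka\,d\nu\\
&+\iint\ka[x,y]\,\nu(dx)\nu(dy).
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
Express the $p_n$ in \eqref{eq2.A} as moments of $\nu$. For the last term, note
that $\ka(x)=\sum_{n\ge2}nf_nx^{n-2}$. The divided difference of $x^{n-2}$ is
$\sum_{i+j=n-1}x^{i-1}y^{j-1}$ with $i,j\ge1$, and its double integral is
$[u^{n-1}]P^2$.
\end{proof}

\section{The maximum principle}\label{sect3}

\begin{proposition}\label{prop3.A}
If a cylinder function $f$ attains its maximum over $\Om$ at a point $\om$,
then $\D f(\om)\le0$.
\end{proposition}

\begin{proof}
We perturb the free data of $\om$, namely its particles and $\ga$. Each
increment of $f$ below is read off from \eqref{eq1.B} and Taylor's formula, and
must be nonpositive.

Step 1. {\it Moving particles.} Let $x\ne0$ be occupied and let $\si=\sgn x$.
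Moving one particle from $x$ to $x+s$ changes $f$ by
$$
\si g(x)\,s+\tfrac12\big(h(x)+\si g'(x)\big)s^2+O(s^3).
$$
Both signs of $s$ are allowed, so $g(x)=0$ and $h(x)+\si g'(x)\le0$. If
$m_x\ge2$, we can also move two particles from $x$ to $x+s$ and $x-s$. This
changes $f$ by $\si g'(x)s^2+O(s^4)$, so in that case $\si g'(x)\le0$.
Therefore, at every occupied $x$,
\begin{equation}\label{eq3.A}
g(x)=0,\qquad h(x)+m_x\sgn(x)\,g'(x)\le0.
\end{equation}
If there are infinitely many particles, the polynomial $g$ has infinitely many
roots and is zero. In any case we may multiply the inequality by $m_x|x|$ and
sum over the occupied positions, which gives
\begin{equation}\label{eq3.B}
S:=\sum_{x\ne0}\Big(\nu(\{x\})\,h(x)+\nu(\{x\})^2\,\frac{g'(x)}x\Big)\le0.
\end{equation}

Step 2. {\it The mass at the origin.} Replacing $\ga$ by $\ga+s$ changes $f$ by
$$
g(0)\,s+\tfrac12h(0)\,s^2+O(s^3).
$$
Positive $s$ is always allowed, so $g(0)\le0$.

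Suppose that $\ga>0$. Then both signs are allowed, so $g(0)=0$ and $h(0)\le0$.
We can also create a particle at a small $s\ne0$ and replace $\ga$ by
$\ga-|s|$. This preserves $p_1$ and changes $f$ by
$$
|s|\big(\tfrac12g'(0)\,s+\tfrac16g''(0)\,s^2\big)+O(s^4).
$$
Again $s$ may have either sign. Altogether,
\begin{equation}\label{eq3.C}
\ga>0\quad\Longrightarrow\quad g(0)=g'(0)=0,\quad g''(0)\le0,\quad h(0)\le0.
\end{equation}

Step 3. {\it Evaluation of \eqref{eq2.C}.} By \eqref{eq3.A} and \eqref{eq3.C},
$g$ vanishes at all atoms of $\nu$, so $\int g\,d\nu=0$. For occupied
$x,y\ne0$, the equalities $g(x)=g(y)=0$ give
\begin{equation}\label{eq3.D}
\ka(x)=-\frac{g(0)}x,\qquad
\ka[x,y]=\frac{g(0)}{xy}+\mathbf 1_{x=y}\,\frac{g'(x)}x.
\end{equation}

If $g(0)=0$, then $\ka$ vanishes at all atoms of $\nu$; for a possible atom at
the origin, use $\ka(0)=g'(0)$ and \eqref{eq3.C}. Only the diagonal contributes
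to the double integral, and
$$
\D f(\om)=S+\ga\,h(0)+\tfrac12\ga^2g''(0)\le0.
$$

If $g(0)<0$, then $\ga=0$ and there are finitely many particles. The number
$$
q:=\int x^{-1}\nu(dx)=\sum_{x\ne0}m_x\sgn x
$$
is an integer, and \eqref{eq3.D} gives
$$
\D f(\om)=S+g(0)\big(zz'-(z+z')q+q^2\big)=S+g(0)(z-q)(z'-q).
$$
This is nonpositive by Condition \ref{cond1.A}.
\end{proof}

Applying the proposition to $\pm f$, we see that $f|_{\Om}=0$ implies
$\D f|_{\Om}=0$. So $\D$ is well defined on $\F$ viewed as a space of functions
on $\Om$.

\section{Construction of the Feller process}\label{sect4}

\subsection{The heat equation}

Let $\Eu=\sum np_n\,\pd/\pd p_n$, so that $\Eu$ multiplies a homogeneous
element of $\Sym$ by its degree. By \eqref{eq2.A}, the operator $\De:=\D+\Eu$
lowers the degree by one. Hence $e^{s\De}F$ is a finite sum for every
$F\in\Sym$. Formula \eqref{eq2.A} also gives $\D p_1=zz'-p_1$ and
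$\Ga(p_1,F)=\Eu F$, so by the product rule
\begin{equation}\label{eq4.A}
\D(e^{-rp_1}F)=e^{-rp_1}\big(r(r+1)p_1+\De-(1+2r)\Eu-rzz'\big)F.
\end{equation}

By a {\it solution\/} we mean a $C^1$ map $t\mapsto u_t$ from $[0,\infty)$ to
$C_0(\Om)$ such that $u_t\in\F$ and $\dot u_t=\D u_t$ for all $t$.

\begin{proposition}\label{prop4.A}
Given $r>0$ and $F\in\Sym$, put
$$
a=1+r(1-e^{-t}),\qquad \rho=\frac{re^{-t}}a,\qquad b=\frac{e^{-t}}{a^2},\qquad
s=\frac{1-e^{-t}}a.
$$
Then
\begin{equation}\label{eq4.B}
u_t=a^{-zz'}\,e^{-\rho p_1}\,b^{\,\Eu}e^{s\De}F
\end{equation}
is a solution with $u_0=e^{-rp_1}F$.
\end{proposition}

\begin{proof}
Differentiation gives
$$
\dot a=\rho a,\qquad\dot\rho=-\rho(\rho+1),\qquad \dot b=-(1+2\rho)b,\qquad
\dot s=b.
$$
Since $\De$ lowers the degree by one, $b\cdot b^{\,\Eu}\De=\De\,b^{\,\Eu}$.
Therefore $F_t:=a^{-zz'}b^{\,\Eu}e^{s\De}F$ satisfies
$$
\dot F_t=\big(\De-(1+2\rho)\Eu-\rho zz'\big)F_t.
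$$
Now $\dot u_t=\D u_t$ follows from \eqref{eq4.A} with $\rho$ in place of $r$.
The derivative exists and is continuous in norm. Indeed, $F_t$ is a smooth
curve in a finite-dimensional subspace of $\Sym$, and for each $G\in\Sym$ the
map $\rho\mapsto e^{-\rho p_1}G$ is smooth from $(0,\infty)$ to $C_0(\Om)$.
\end{proof}

\subsection{The semigroup}

\begin{proof}[Proof of Theorem \ref{thm1.A}{\rm(i)}]
Step 1. Every solution satisfies
\begin{equation}\label{eq4.C}
\sup u_t\le\sup u_0,\qquad t\ge0.
\end{equation}
Otherwise, for some $t_1,\eta>0$, the supremum of $u_t(\om)-\eta t$ over
$[0,t_1]\times\Om$ exceeds $\sup u_0\ge0$. The functions $u_t$ with $t\le t_1$
form a compact subset of $C_0(\Om)$, so they vanish at infinity uniformly.
Hence the supremum is attained at a point $(t,\om)$, and $t>0$. At this point
$\dot u_t(\om)\ge\eta$, whereas $\D u_t(\om)\le0$ by Proposition
\ref{prop3.A}. This is a contradiction.

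Step 2. By Proposition \ref{prop4.A} and linearity, every $f\in\F$ is the
initial value of a solution. By \eqref{eq4.C} applied to $\pm u$, every
solution satisfies $\Vert u_t\Vert\le\Vert u_0\Vert$, so it is determined by
its initial value. Thus $T(t)f:=u_t$ defines a strongly continuous semigroup of
linear contractions of $\F$. By Proposition \ref{prop2.A} it extends to such a
semigroup on $C_0(\Om)$. The inequality $\sup T(t)f\le\sup f$ persists, so
$T(t)$ preserves positivity.

By the Riesz theorem, $T(t)$ is given by a kernel of measures of mass at most
$1$. As $r\downarrow0$, we have $e^{-rp_1}\uparrow1$ and
$T(t)e^{-rp_1}=a^{-zz'}e^{-\rho p_1}\to1$ pointwise. So all these masses equal
$1$, and $T(t)$ is a Feller semigroup.

Step 3. By construction, the generator of $T(t)$ extends $\D|_\F$. The
generator of a strongly continuous contraction semigroup is dissipative, and
any dense subspace of its domain that is invariant under the semigroup is a
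core \cite[Chapter 1, Theorem 2.6 and Proposition 3.3]{EK}. Hence $\D|_\F$ is
dissipative and its closure is the generator.
\end{proof}

\subsection{The stationary distribution}

\begin{proof}[Proof of Theorem \ref{thm1.A}{\rm(ii)}]
Step 1. {\it Uniqueness.} As $t\to\infty$ in \eqref{eq4.B}, we have
$\rho,b\to0$, $a\to1+r$ and $s\to(1+r)^{-1}$. So for $f=e^{-rp_1}F$ the
function $T(t)f$ converges pointwise to the number
\begin{equation}\label{eq4.D}
\ell(f):=(1+r)^{-zz'}\times\big(\text{constant term of }e^{\De/(1+r)}F\big).
\end{equation}
By bounded convergence, any stationary distribution $M'$ satisfies
$\int f\,dM'=\ell(f)$. Since $\F$ is dense, this determines $M'$.

Step 2. {\it The z-measure is stationary.} We have
$\D p_1^n=n(n-1+zz')p_1^{n-1}-np_1^n$, so \eqref{eq1.D} gives
$\int p_1^n\,dM=zz'(zz'+1)\cdots(zz'+n-1)$. Consequently
\begin{equation}\label{eq4.E}
\int e^{\tau|\om|}M(d\om)=(1-\tau)^{-zz'}<\infty,\qquad 0\le\tau<1.
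\end{equation}
Let $F\in\Sym$. Elements of $\Sym$ grow at most polynomially in $|\om|$, so by
\eqref{eq4.A} and \eqref{eq4.E} the function $r\mapsto\int\D(e^{-rp_1}F)\,dM$
is holomorphic for $\operatorname{Re}r>-1$. Its $n$th derivative at $0$ is
$(-1)^n\int\D(p_1^nF)\,dM$, which is zero by \eqref{eq1.D}. So the function
vanishes identically, and $\int\D f\,dM=0$ for all $f\in\F$. As $T(t)$
preserves $\F$,
$$
\frac d{dt}\int T(t)f\,dM=\int\D\,T(t)f\,dM=0,\qquad f\in\F.
$$
By density, $M$ is stationary.
\end{proof}

\begin{remark}
The paper \cite{Ols12} serves only to give the stationary distribution its
name; existence already follows from Step 1. Indeed, $\ell$ extends to a
positive $T(t)$-invariant functional on $C_0(\Om)$, and the corresponding
measure has total mass
$\lim_{r\downarrow0}\ell(e^{-rp_1})=\lim_{r\downarrow0}(1+r)^{-zz'}=1$.
\end{remark}

\section{Determinantal structure}\label{sect5}

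\subsection{The lattice model}\label{sect5.A}

For a Young diagram $\la$, let $\dim\la$ be the number of standard tableaux of
shape $\la$, and let $\la^+$ and $\la^-$ be the sets of addable and removable
boxes. The box in row $i$ and column $j$ has {\it content\/}
$c(\square)=j-i$. Put
$$
\pi^+(\square)=\frac{\dim(\la+\square)}{(|\la|+1)\dim\la}\quad(\square\in\la^+),
\qquad
\pi^-(\square)=\frac{|\la|\dim(\la-\square)}{\dim\la}\quad(\square\in\la^-).
$$
For $0<\ep<1$, consider the Markov chain that adds $\square\in\la^+$ and
removes $\square\in\la^-$ at the respective rates
$$
Q^+(\square)=\frac{1-\ep}\ep\,(z+c(\square))(z'+c(\square))\,\pi^+(\square),
\qquad Q^-(\square)=\frac1\ep\,\pi^-(\square).
$$
This is the chain of \cite{BO06} with parameter $\xi=1-\ep$.

We identify $\la$ with the point $\om\in\Om$ that has $\ga=0$ and particles
$\ep(\la_i-i+\frac12)$ and $-\ep(\la'_i-i+\frac12)$. Here $i$ runs over the
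diagonal boxes and $\la'$ is the transposed diagram. Let $\Y_\ep\subset\Om$ be
the set of these points, and put $x_\square=\ep c(\square)$. Telescoping along
the diagonal hooks gives
\begin{equation}\label{eq5.A}
p_n(\om)=\sum_{\square\in\la}
\big((x_\square+\tfrac\ep2)^n-(x_\square-\tfrac\ep2)^n\big),\qquad
|\om|=\ep|\la|.
\end{equation}

We quote two published results.

\begin{theorem}[{\cite[Theorem B and Sections 1, 4, 8, 9]{BO06}}]\label{thm5.A}
The chain does not explode, and it has a stationary distribution $M_\ep$ under
which
$$
\operatorname{Prob}(|\la|=n)=\ep^{zz'}(1-\ep)^n\,
\frac{zz'(zz'+1)\cdots(zz'+n-1)}{n!}.
$$
Let $\wt X_\ep$ be the chain started from $M_\ep$, and let $\rho_k^\ep$ be the
$k$th space-time correlation function of its particles, relative to counting
measure on $\ep(\Z+\frac12)$. If $\ep\to0$ and lattice points $x_i^\ep$ tend to
$x_i\in\R^*$, then for any fixed times $s_i$
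$$
\ep^{-k}\rho^\ep_k(x_1^\ep,s_1;\dots;x_k^\ep,s_k)\to
\det\big[K(x_i,s_i;x_j,s_j)\big]_{i,j=1}^k.
$$
\end{theorem}

\begin{proposition}[{Kerov \cite[Sections 2--3]{Ker00}}]\label{prop5.A}
The rational function
$$
G(v)=\frac{\prod_{\square\in\la^-}(v-c(\square))}
{\prod_{\square\in\la^+}(v-c(\square))}
$$
satisfies
$$
G(v)=\sum_{\square\in\la^+}\frac{\pi^+(\square)}{v-c(\square)},\qquad
\frac1{G(v)}=v-\sum_{\square\in\la^-}\frac{\pi^-(\square)}{v-c(\square)}.
$$
\end{proposition}

For the empty diagram $G(v)=1/v$, and adding a box of content $c$ multiplies
$G(v)$ by $(v-c)^2/((v-c)^2-1)$. Hence
\begin{equation}\label{eq5.B}
vG(v)=\prod_{\square\in\la}\big(1-(v-c(\square))^{-2}\big)^{-1}.
\end{equation}

\subsection{Approximation}

Let $Q_\ep$ and $T_\ep(t)$ be the jump rate operator and the transition
semigroup of the chain. Let $\Vert\cdot\Vert_\ep$ be the supremum norm over
$\Y_\ep$.

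\begin{proposition}\label{prop5.B}
If $f=e^{-rp_1}F$ with $r>0$ and $F\in\Sym$, then
$\Vert Q_\ep f-\D f\Vert_\ep\le C\ep$. The constant $C$ can be chosen uniformly
for $r$ in a compact subset of $(0,\infty)$ and $F$ in a bounded subset of a
finite-dimensional subspace of\/ $\Sym$.
\end{proposition}

\begin{proof}
Here $O(\ep^j)$ stands for a quantity bounded by $\ep^j$ times a polynomial in
$|\om|$ that does not depend on $\la$ or $\ep$. For series in $u$ this is meant
coefficientwise. All boxes that occur satisfy $|x_\square|\le|\om|$, and a sum
of $|\la|$ terms $O(\ep^j)$ is $O(\ep^{j-1})$.

Step 1. Let $R(u)$ be the value of $vG(v)$ at $v=(\ep u)^{-1}$. By
\eqref{eq5.B} and \eqref{eq5.A},
$$
\log R=\sum_{\square\in\la}\frac{\ep^2u^2}{(1-ux_\square)^2}+O(\ep^3),\qquad
P=\sum_{\square\in\la}\frac{\ep u}{(1-ux_\square)^2}+O(\ep^2).
$$
Thus $\log R=\ep uP+O(\ep^3)$, and
$$
R^{\pm1}=1\pm\ep uP+\tfrac12\ep^2u^2P^2+O(\ep^3).
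$$

Step 2. Proposition \ref{prop5.A} says that
$$
R=\sum_{\square\in\la^+}\frac{\pi^+(\square)}{1-ux_\square},\qquad
R^{-1}=1-\ep^2u^2\sum_{\square\in\la^-}\frac{\pi^-(\square)}{1-ux_\square}.
$$
So for $k\ge0$ the sums
$U_k^\pm:=\sum_{\square\in\la^\pm}Q^\pm(\square)\,x_\square^k$ are given by
\begin{align*}
U_k^+&=(1-\ep)\,\ep^{-3}\,[u^{k+2}]\,(1+\ep zu)(1+\ep z'u)R\\
&=\ep^{-2}p_{k+1}
+\ep^{-1}\Big([u^k]\big(zz'+(z+z')P+\tfrac12P^2\big)-p_{k+1}\Big)+O(1),\\
U_k^-&=-\ep^{-3}\,[u^{k+2}]\,R^{-1}
=\ep^{-2}p_{k+1}-\tfrac12\ep^{-1}[u^k]P^2+O(1).
\end{align*}

Step 3. By \eqref{eq5.A}, adding or removing a box changes $p_n$ by
$\pm\ep nx_\square^{n-1}+O(\ep^3)$. In the notation \eqref{eq2.B}, it therefore
changes $f$ by
$$
\pm\ep g(x_\square)+\tfrac12\ep^2h(x_\square)+e^{-r|\om|}O(\ep^3).
$$
The total rate $U_0^++U_0^-$ is $O(\ep^{-2})$, so
\begin{align*}
Q_\ep f(\om)={}&\sum_n nf_n\,\ep\,(U^+_{n-1}-U^-_{n-1})\\
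&+\sum_{m,n}mnf_{mn}\,\frac{\ep^2}2\,(U^+_{m+n-2}+U^-_{m+n-2})
+e^{-r|\om|}O(\ep).
\end{align*}
By Step 2 and \eqref{eq2.A}, this equals $\D f(\om)+e^{-r|\om|}O(\ep)$. The
exponential absorbs the polynomial in $|\om|$, and all the estimates have the
stated uniformity.
\end{proof}

\begin{proposition}\label{prop5.C}
As $\ep\to0$, the finite-dimensional distributions of $\wt X_\ep$ converge
weakly to those of $\wt X$.
\end{proposition}

\begin{proof}
Let $f=e^{-rp_1}F$, let $u_t=T(t)f$, and let $Y$ be the chain started from any
point of $\Y_\ep$. By Dynkin's formula,
$$
u_{t-\tau}(Y(\tau))-\int_0^\tau\big((Q_\ep-\D)u_{t-\si}\big)(Y(\si))\,d\si,
\qquad 0\le\tau\le t,
$$
is a local martingale. By \eqref{eq4.B} and Proposition \ref{prop5.B}, the
integrand is at most $C\ep$ in absolute value. So the local martingale is
bounded and is a martingale, which gives
$\Vert T_\ep(t)f-T(t)f\Vert_\ep\le Ct\ep$. By linearity and density,
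\begin{equation}\label{eq5.C}
\Vert T_\ep(t)f-T(t)f\Vert_\ep\to0\qquad\text{for all }f\in C_0(\Om).
\end{equation}

The $k$th factorial moment of $|\la|$ under $M_\ep$ is at most
$\ep^{-k}zz'\cdots(zz'+k-1)$. Hence
\begin{equation}\label{eq5.D}
\sup_\ep\int|\om|^kM_\ep(d\om)<\infty,\qquad k=1,2,\dots.
\end{equation}
In particular, the family $\{M_\ep\}$ is tight. By \eqref{eq5.C}, each of its
limit points as $\ep\to0$ is stationary for $T(t)$. So $M_\ep\to M$ by Theorem
\ref{thm1.A}(ii).

Finally, for $\psi_1,\dots,\psi_n\in C_0(\Om)$ the Markov property gives
$$
\EE\prod_j\psi_j(\wt X_\ep(t_j))
=\int\psi_1\,T_\ep(t_2-t_1)\big(\psi_2\cdots T_\ep(t_n-t_{n-1})\psi_n\big)\,
dM_\ep.
$$
Using \eqref{eq5.C}, replace the operators $T_\ep$ by $T$ one at a time,
starting from the innermost. Then replace $M_\ep$ by $M$. Each error tends to
$0$. Since the limit is a probability measure, convergence on these product
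functions implies weak convergence.
\end{proof}

\subsection{Correlation functions}

\begin{proof}[Proof of Theorem \ref{thm1.B}]
Let $\phi$ be a continuous compactly supported function on
$(\R^*\times\{t_1,\dots,t_n\})^k$. Given $\om^1,\dots,\om^n\in\Om$, place the
particles of $\om^j$ on $\R^*\times\{t_j\}$. Let $\Psi(\om^1,\dots,\om^n)$ be
the sum of $\phi$ over all ordered $k$-tuples of distinct particles. By
definition, the expectation of $\Psi$ is the integral of $\phi$ against the
$k$th correlation measure.

Choose $\eta>0$ such that all space coordinates have absolute value at least
$\eta$ on the support of $\phi$. Only the coordinates $\al_i,\be_i$ of $\om^j$
with $i\le|\om^j|/\eta$ can contribute to $\Psi$. So $\Psi$ is locally a finite
sum of continuous functions, and
$$
|\Psi|\le\Vert\phi\Vert\,\eta^{-k}\big(|\om^1|+\dots+|\om^n|\big)^k.
$$
By stationarity, \eqref{eq5.D} provides uniform integrability, and Proposition
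\ref{prop5.C} yields
$$
\EE\,\Psi\big(\wt X_\ep(t_1),\dots,\wt X_\ep(t_n)\big)\to
\EE\,\Psi\big(\wt X(t_1),\dots,\wt X(t_n)\big).
$$

The left-hand side is the lattice sum $\sum\phi\,\rho_k^\ep$. The convergence
in Theorem \ref{thm5.A} holds along arbitrary convergent sequences of lattice
points, so by compactness $\ep^{-k}\rho_k^\ep$ stays bounded on the support of
$\phi$ as $\ep\to0$. By dominated convergence, the lattice sum tends to the
integral of $\phi$ against $\det[K(x_i,s_i;x_j,s_j)]$. This determinant is
therefore the $k$th correlation function of $\wt X$.
\end{proof}

\section{Remarks on the parameters and the state space}\label{sect6}

\subsection{The condition on $z$ and $z'$}

The proof of Theorem \ref{thm1.A}(i) uses only the weak inequalities
$(z+k)(z'+k)\ge0$, $k\in\Z$. These are also necessary. Indeed, on $\Om$ we have
$$
\sum_n e_nu^n=e^{\ga u}\prod_i\frac{1+\al_iu}{1-\be_iu},
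$$
so $f=-e^{-p_1}e_{N+1}$ is nonpositive for every $N\ge0$. Take $\om$ with
$\ga=0$ and exactly $N$ particles, all positive. Then $f(\om)=0$ and
$e_N(\om)>0$, and \eqref{eq4.A} and \eqref{eq1.C} give
$$
\D f(\om)=-e^{-|\om|}(z-N)(z'-N)\,e_N(\om).
$$
Positivity of the semigroup forces this to be nonpositive. The remaining
inequalities follow by exchanging $\al$ and $\be$, which by \eqref{eq2.A}
replaces $(z,z')$ with $(-z,-z')$.

\subsection{The particles determine the state}

Passing to particles in Theorem \ref{thm1.B} loses no information, because
$\ga=0$ almost surely under $M$. This fact goes back to Olshanski
\cite[Theorem 6.1]{Ols03}, and it also follows quickly from \eqref{eq2.C}.
Applying \eqref{eq1.D} to linear combinations of $p_2,p_3,\dots$, we find that
for every polynomial $\ka$
$$
\int\Big(\iint\ka[x,y]\,\nu_\om(dx)\nu_\om(dy)
+\int(z+z'-x)\ka(x)\,\nu_\om(dx)\Big)M(d\om)=0.
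$$
For $\ka(x)=\tau^{-1}\sin\tau x$, the left-hand side is holomorphic in the
strip $|\operatorname{Im}\tau|<1$ by \eqref{eq4.E}, and its Taylor coefficients
at $0$ vanish. So it is zero for all real $\tau$. Now average over
$\tau\in[1,N]$ and let $N\to\infty$. The averages of $\ka(x)$ tend to $0$
uniformly. The averages of $\ka[x,y]$ are bounded by $1$ and tend to
$\mathbf 1_{x=y=0}$. Hence $\int\ga^2\,dM=0$.

\end{document}
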